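\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Bdias}{Bdias}

\begin{document}

\title[Contracting the boundary of a disc by one induction]{Contracting the boundary of a Riemannian disc by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liokumovich, Nabutovsky and Rotman proved that the boundary of a Riemannian $2$-disc of area $A$, diameter $d$ and perimeter $L$ contracts through based loops of length at most $L+200d\max\{1,\ln\frac{\sqrt A}{d}\}$. We give a short, self-contained proof, with $94$ in place of $200$. The same induction gives the bound $L+2d+60\sqrt A$, which is Papasoglu's theorem on thin discs with a smaller constant. It also gives the corresponding bounds for sweep-outs of $2$-spheres by based loops.
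\end{abstract}

\maketitle

\section{Main results}

Let $D$ be a Riemannian $2$-disc, and write $|\gamma|$ for the length of a curve $\gamma$. How long must $\partial D$ become while it is being contracted to a point? M.~Gromov \cite{Gr} asked for a bound that is linear in $|\partial D|$ and the diameter. S.~Frankel and M.~Katz \cite{FK} showed that these two quantities give no bound at all, and asked whether it helps to know the area. Y.~Liokumovich, A.~Nabutovsky and R.~Rotman \cite{LNR} proved that it does, and found the right order of magnitude. The purpose of this paper is to give a simpler proof of their theorem.

As in \cite{LNR}, the \emph{homotopy excess} $\exc(D)$ is the infimum of the numbers $x$ with the following property: whichever $p\in\partial D$ is chosen, $\partial D$ contracts to $p$ through loops based at $p$ of length at most $|\partial D|+x$. Its supremum over the discs of diameter $\le d$ and area $\le A$ is denoted by $\exc(d,A)$.

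\begin{mainA}
For all $d,A>0$,
\[
\exc(d,A)\le 66d+28d\max\Big\{0,\ln\frac{\sqrt A}{d}\Big\}\le 94d\max\Big\{1,\ln\frac{\sqrt A}{d}\Big\}.
\]
\end{mainA}

In \cite{LNR} the three constants are $159$, $40$ and $200$. We deduce the theorem from the following estimate, in which the diameter is replaced by a smaller quantity.

\begin{theorem}\label{thm}
Let $D$ be a Riemannian $2$-disc and let $\delta=\max_{y\in D}\dist(y,\partial D)$. For every $p\in\partial D$ and every integer $n\ge0$, the boundary of $D$ can be contracted to $p$ through loops $\gamma_t$ based at $p$ with
\[
|\gamma_t|\le|\partial D|+(4n+2)\delta+60\sqrt{(3/4)^n\Area(D)}.
\]
\end{theorem}

The case $n=0$ gives $\exc(d,A)\le 2d+60\sqrt A$. With $1000$ in place of $60$ this is due to P.~Papasoglu \cite{P}, who derived it from the results of \cite{LNR}.

There is a parallel statement for a Riemannian $2$-sphere $M$. A \emph{sweep-out} based at $p\in M$ is a family of loops based at $p$ that begins and ends with the constant loop and defines a map $S^2\to M$ of degree $\pm1$. Let $\Bdias_p(M)$ be the infimum of those $\ell$ for which there is such a family with all lengths $\le\ell$. The \emph{base-point diastole} is $\Bdias(M)=\sup_p\Bdias_p(M)$.

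\begin{mainB}
A Riemannian $2$-sphere $M$ of diameter $d$ and area $A$ satisfies
\[
\Bdias(M)\le 2d+60\sqrt A,\qquad \Bdias(M)\le 66d+28d\max\Big\{0,\ln\frac{\sqrt A}{d}\Big\}.
\]
\end{mainB}

This implies all three inequalities of Main Theorem B in \cite{LNR}, including the asymptotic one, since $28<12/\ln\frac32$. That paper also proves lower bounds, and adds that the sweep-outs may be chosen to consist of simple loops meeting only at $p$. We do not treat these two complements.

Here is the idea of the proof. We measure a subdisc $U$ by its area plus a tiny multiple of its perimeter, and call this its \emph{size}. Two shortest paths from $\partial U$ to a suitable point cut $U$ into two parts of comparable size. Short level curves of the distance to $\partial U$ cut each part into a stack of smaller discs, and we pull the boundary across these discs one at a time. Reaching a disc at distance $a$ from $\partial U$ costs a length of about $2a$. But the inradius of that disc is smaller than that of $U$ by at least $a$, so the inductive bound for it is smaller by $2a$. Only a small error remains, and the sum of these errors over all scales gives Theorem \ref{thm}.

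Several ingredients are not new. The first cut is a weighted form of \cite[Theorem 6.1 B]{LNR}. Stacks of discs, and the cancellation between the distance to a subdisc and its depth, come from \cite[Lemma 4.1 and section 5]{LNR}. F.~Balacheff \cite{B} used the coarea formula to produce stacks of annuli. Cutting along two shortest paths and along distance levels is the method of the planar separator theorem of R.~Lipton and R.~Tarjan \cite{LT}. For discs made of $N$ cells, bounds with a term of order $d\log N$ were found by S.~Gersten and T.~Riley \cite{GR} and by S.~Har-Peled, A.~Nayyeri, M.~Salavatipour and A.~Sidiropoulos \cite{HNSS}.

The simplification comes from the way these ingredients are combined. The proof in \cite{LNR} has four stages: an induction on the perimeter using Besicovitch's lemma; an induction on the area using Papasoglu's subdivision of spheres and a case analysis of Besicovitch cuts; a third induction that produces the logarithm; and an argument that lowers the coefficient of $|\partial D|$ to $1$. The proof in \cite{P} adds one more induction. We replace all of these by a single recursive inequality, Proposition \ref{step}. Our first cut is always an arc, so no annuli appear. The size includes the perimeter, so the recursion ends with very short loops, for which any crude contraction will do.

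Section 2 describes the homotopies that we use, and section 3 the two kinds of cuts. Section 4 contains the induction. The two main theorems are deduced in section 5. Besides standard facts from analysis (the theorems of Rademacher and Sard, the coarea formula, and smoothing of Lipschitz functions), we need only the planar case of the Knaster--Kuratowski--Mazurkiewicz lemma.

\section{Elementary homotopies and reduction to smooth boundaries}

We regard $D$ as the closed unit disc in $\mathbb R^2$ with a smooth Riemannian metric. A \emph{subdisc} is a closed disc $U\subset D$ bounded by a piecewise smooth simple curve without cusps. Its \emph{inradius} is
\[
\delta(U)=\max_{y\in U}\dist(y,\partial U).
\]
If $U'\subset U$, then $\delta(U')\le\delta(U)$. In particular $\delta(U)\le\delta(D)=\delta$.

For $p\in\partial U$, let $w(U,p)$ be the infimum of those $\ell$ for which $\partial U$ contracts to $p$ \emph{in $D$} through loops based at $p$ of length $\le\ell$. Put $w(U)=\sup_{p\in\partial U}w(U,p)$. A \emph{crosscut} of $U$ is a simple arc in $U$ that meets $\partial U$ exactly at its two endpoints.

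\begin{lemma}\label{basic}
A. There is a constant $K$, depending on $D$, such that $w(U)\le K|\partial U|$ for every subdisc $U$.

B. Suppose that a crosscut divides a subdisc $W$ into subdiscs $W'$ and $Q$, and that $p\in\partial W\cap\partial W'$. Then
\[
w(W,p)\le\max\{\,w(W',p),\ |\partial W'|+w(Q)\,\}.
\]

C. For every subdisc $U$ and every $\epsilon>0$ there is a subdisc $U'\subset U$ with smooth boundary such that $|\partial U'|\le|\partial U|+\epsilon$ and $w(U)\le w(U')+\epsilon$.
\end{lemma}

\begin{proof}
A. Contract $\partial U$ by Euclidean homotheties centered at the base point. Riemannian and Euclidean lengths agree up to a bounded factor.

B. Let $r$ be the crosscut. As loops based at $p$, write $\partial W=\sigma*c*\tau$ and $\partial W'=\sigma*r*\tau$, so that $\partial Q=c*r^{-1}$. Deform $\partial W$ to $\sigma*c*r^{-1}*r*\tau$ by growing a doubled arc along $r$. Then contract the subloop $c*r^{-1}$ to its base point. This turns $\partial W$ into $\partial W'$ through loops of length at most $|\partial W'|+w(Q)+\epsilon$, where $\epsilon>0$ is arbitrary. Finally, contract $\partial W'$.

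C. Round off the corners from the inside. This replaces finitely many arbitrarily short arcs of $\partial U$ by arbitrarily short arcs with the same endpoints. The straight-line homotopies between the old and the new arcs also consist of arbitrarily short paths. If the base point lies on a replaced arc, we keep it attached to $\partial U'$ by a doubled part of that arc.
\end{proof}

\section{Subdivision by geodesics and level curves}

Fix $\eta>0$ and define the \emph{size} of a subdisc by
\[
\mu(U)=\Area(U)+\eta|\partial U|.
\]
In this section $U$ is a subdisc with smooth boundary, and $f=\dist(\cdot,\partial U)$. We use the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} in the following form: \emph{if $\partial U$ is divided into three consecutive closed arcs $I_1,I_2,I_3$, and $U$ is covered by three closed sets $F_j\supset I_j$, then $F_1\cap F_2\cap F_3\ne\emptyset$.}

\begin{lemma}\label{cut}\textbf{(Balanced Cut)}
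There are an interior point $x$ of $U$ and two shortest paths $\alpha,\beta$ from $\partial U$ to $x$ whose union is a crosscut with the following property. The subdiscs $V_1,V_2$ into which it divides $U$, and the arcs $l_i=V_i\cap\partial U$, satisfy
\[
\Area(V_i)+\eta|l_i|\le\tfrac23\mu(U),\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
A \emph{foot} of $y\in U$ is a point of $\partial U$ nearest to $y$. Every shortest path from an interior point to $\partial U$ is a geodesic perpendicular to $\partial U$. So the points with a given foot lie on a single geodesic, and form a set of area zero. The Lipschitz function $f$ is differentiable at almost every interior point $y$. At such a point every shortest path to $\partial U$ starts in the direction $-\nabla f(y)$, and hence $y$ has a unique foot $\pi(y)$. Therefore
\[
\nu(I)=\Area(\pi^{-1}(I))+\eta|I|
\]
is a measure on $\partial U$ without atoms, of total mass $\mu(U)$.

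Divide $\partial U$ into three consecutive closed arcs $I_j$ of measure $\frac13\mu(U)$. Let $F_j$ be the closed set of points of $U$ that have a foot in $I_j$. A point $x\in F_1\cap F_2\cap F_3$ has feet $z_j\in I_j$, $j=1,2,3$. These divide $\partial U$ into three arcs, one of which may be a single point. Each of the three arcs lies in the union of two of the $I_j$. So the heaviest one, $l_1$, has measure between $\frac13\mu(U)$ and $\frac23\mu(U)$, and the same is true of the complementary arc $l_2$. In particular the endpoints of $l_1$ are distinct feet of $x$, and so $x\notin\partial U$.

Let $\alpha,\beta$ be shortest paths from these two feet to $x$. Suppose that they meet at a point $y\ne x$. Follow $\beta$ from $x$ to $y$, and then $\alpha$ from $y$ to $\partial U$. This is a shortest path to $\partial U$, hence a geodesic. It agrees with $\beta$ near $x$, hence everywhere, which is impossible since the feet are distinct. Thus $\alpha\cup\beta$ is a crosscut.

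Every $y\in V_i$ has a foot in $l_i$. Indeed, a shortest path from $y$ to $\partial U$ either stays in $V_i$ or meets $\alpha\cup\beta$, and in the second case it can be continued along $\alpha$ or $\beta$ with no change in length. Hence $\Area(V_i)+\eta|l_i|\le\nu(l_i)\le\frac23\mu(U)$.
\end{proof}

Put $T=f(x)$ and parametrize $\alpha$ and $\beta$ by arclength. Then
\[
f(\alpha(t))=f(\beta(t))=t,\qquad 0\le t\le T.
\]
A \emph{rung} of $V_i$ is a smooth crosscut of $V_i$ that joins an interior point of $\alpha$ to an interior point of $\beta$ and is transverse to both.

\begin{lemma}\label{rung}\textbf{(Short Rungs)}
Let $0\le a<b\le T$ and $\rho>\Area(V_i)/(b-a)$. Then $V_i$ has a rung of length less than $\rho$ on which $a<f<b$.
\end{lemma}

\begin{proof}
For a small $\epsilon>0$ choose a smooth function $g$ with $|g-f|<\epsilon$ and $|\nabla g|\le1+\epsilon$. By Sard's theorem and the coarea formula, some $t\in(a+\epsilon,b-\epsilon)$ is a regular value of $g$, $g\circ\alpha$ and $g\circ\beta$ and satisfies
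\[
|V_i\cap g^{-1}(t)|\le\frac{(1+\epsilon)\Area(V_i)}{b-a-2\epsilon}<\rho .
\]
On the compact $1$-manifold $V_i\cap g^{-1}(t)$ we have $a<f<b$, so it misses $l_i$ and $x$. Since $g(\alpha(0))<t<g(\alpha(T))$, it has an odd number of endpoints on $\alpha$. So one of its components has exactly one endpoint on $\alpha$, and the other endpoint of this component lies on $\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

For $m>0$ put
\[
E(m)=\sup\{\,w(U)-|\partial U|-2\delta(U)\ :\ U\text{ is a subdisc with }\mu(U)<m\,\}.
\]
If $\mu(U)<m$, then $|\partial U|<m/\eta$. So Lemma \ref{basic} A gives
\begin{equation}\label{base}
E(m)\le Km/\eta .
\end{equation}

\begin{proposition}\label{step}
If $\sqrt m\ge60\eta$, then $E(m)\le E(\frac34m)+4\min\{\delta,2\sqrt m\}$.
\end{proposition}

\begin{proof}
Let $\mu(U)<m$ and $p\in\partial U$. We have to show that $w(U,p)\le B$, where
\[
B=|\partial U|+2\delta(U)+E(\tfrac34m)+4\min\{\delta,2\sqrt m\}.
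\]
By Lemma \ref{basic} C it is enough to do this when $\partial U$ is smooth. Apply Lemma \ref{cut}, keep the notation of section 3, and number the two parts so that $p\in l_1$.

\medskip\noindent
\textbf{Step 1. The pieces.}
If $\delta\le2\sqrt m$, put $s=\delta$ and $\rho=0$, and make no further cuts. Note that $T\le s$ in this case.

If $\delta>2\sqrt m$, put $s=\sqrt m$ and $\rho=\frac43\sqrt m$. Then $\Area(V_i)<\frac23m=\rho s/2$. For each integer $j$ with $1\le j\le 2T/s$, use Lemma \ref{rung} to cut each $V_i$ along a rung of length less than $\rho$ on which $(j-1)s/2<f<js/2$. The rungs of $V_i$ lie in disjoint bands, so they are disjoint.

In both cases
\begin{equation}\label{param}
4s+3\rho=4\min\{\delta,2\sqrt m\},\qquad 2s+2\rho\le5\sqrt m .
\end{equation}
Each $V_i$ is now a stack of one or more subdiscs, which we call \emph{pieces} (see Fig.~\ref{fig}). The outermost piece contains $l_i$, and the innermost one contains $x$. By construction, $f$ varies by at most $s$ on the boundary of each piece $Q$. That is, with $a_Q=\min_{\partial Q}f$,
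\begin{equation}\label{osc}
a_Q\le f\le a_Q+s\quad\text{on }\partial Q .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0,0) circle (3);
\draw[very thick] (-3,0)--(3,0);
\draw (1.1,0) arc (0:180:1.1);
\draw (2.1,0) arc (0:180:2.1);
\draw (0.9,0) arc (0:-180:0.9);
\draw (1.9,0) arc (0:-180:1.9);
\fill (0,0) circle (2pt);
\node at (0.35,0.22) {$x$};
\fill (0,-3) circle (2pt) node[below] {$p$};
\node at (-2.55,0.28) {$\alpha$};
\node at (2.55,0.3) {$\beta$};
\node at (2.45,2.4) {$l_2$};
\node at (2.45,-2.4) {$l_1$};
\node at (0,2.55) {$1$};
\node at (0,1.6) {$2$};
\node at (0,0.7) {$3$};
\node at (0,-0.52) {$4$};
\node at (0,-1.4) {$5$};
\node at (0,-2.42) {$Q_*$};
\end{tikzpicture}
\caption{The pieces of $V_2$ (above) and $V_1$ (below), numbered in the order of removal.}
\label{fig}
\end{figure}

\noindent
\textbf{Step 2. Contracting one piece.}
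Apart from the arc $l_i$ in the case of an outermost piece, the boundary of a piece $Q\subset V_i$ consists of a segment of $\alpha$, a segment of $\beta$, and at most two rungs. By \eqref{osc} each of the two segments has length at most $s$. So
\begin{equation}\label{perim}
|\partial Q\setminus l_i|\le2s+2\rho .
\end{equation}
Lemma \ref{cut}, \eqref{param} and the assumption $\eta\le\sqrt m/60$ now give
\[
\mu(Q)\le\Area(V_i)+\eta|l_i|+5\eta\sqrt m<\tfrac23m+\tfrac1{12}m=\tfrac34m .
\]
A shortest path from $y\in Q$ to $\partial U$ meets $\partial Q$, so $f(y)\ge\dist(y,\partial Q)+a_Q$. Thus $\delta(Q)\le\delta(U)-a_Q$, and the definition of $E$ yields
\begin{equation}\label{piece}
w(Q)\le|\partial Q|+2\delta(U)-2a_Q+E(\tfrac34m).
\end{equation}

\medskip\noindent
\textbf{Step 3. Removing the pieces.}
Remove from $U$ the pieces of $V_2$, from the outermost to the innermost. Then remove the pieces of $V_1$ in the opposite order, stopping when only its outermost piece $Q_*$ is left.

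Each removal cuts a piece $Q$ off the current subdisc along a crosscut. The remaining subdisc $W'$ is bounded by $l_1$, by initial segments of $\alpha$ and $\beta$ that end on $\partial Q$, and by at most one rung. In particular $p\in\partial W'$, and by \eqref{osc}
\[
|\partial W'|\le|l_1|+2(a_Q+s)+\rho .
\]
Since $Q\ne Q_*$, inequality \eqref{perim} gives $|\partial Q|\le|l_2|+2s+2\rho$. When we add \eqref{piece}, the terms $2a_Q$ cancel:
\[
|\partial W'|+w(Q)\le|\partial U|+2\delta(U)+E(\tfrac34m)+4s+3\rho=B .
\]
For the last piece we have $|\partial Q_*|\le|l_1|+2s+2\rho$, so $w(Q_*)\le B$ by \eqref{piece}. Applying Lemma \ref{basic} B once for each removal, we obtain $w(U,p)\le B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $m_0>\Area(D)$ and $m_j=(3/4)^jm_0$. Take $\eta$ so small that $\mu(D)<m_0$, and let $N$ be the first index with $\sqrt{m_N}<60\eta$. By \eqref{base}, $E(m_N)\le3600K\eta$. Proposition \ref{step}, applied to $m_0,\dots,m_{N-1}$, gives
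\[
w(D)-|\partial D|-2\delta\le E(m_0)\le 4\sum_{j=0}^{\infty}\min\{\delta,2\sqrt{m_j}\}+3600K\eta .
\]
Bound the terms with $j<n$ by $\delta$ and the others by $2\sqrt{m_j}$. Letting $\eta\to0$ and then $m_0\to\Area(D)$, we get
\[
w(D)\le|\partial D|+(4n+2)\delta+\frac{8}{1-\sqrt3/2}\sqrt{(3/4)^n\Area(D)} .
\]
The last coefficient equals $32+16\sqrt3$, which is strictly less than $60$. So a homotopy with the stated bound exists for every $p\in\partial D$.
\end{proof}

\section{Proofs of Main Theorems A and B}

\begin{proof}[Proof of Main Theorem A]
Let $n\ge0$ be the least integer with $(3/4)^nA\le d^2$. Then
\[
n\le1+\frac{2}{\ln(4/3)}\max\Big\{0,\ln\frac{\sqrt A}{d}\Big\}.
\]
Since $8/\ln\frac43<28$, it follows that
\begin{equation}\label{log}
(4n+2)d+60\sqrt{(3/4)^nA}\le66d+28d\max\Big\{0,\ln\frac{\sqrt A}{d}\Big\}.
\end{equation}
A disc $D$ of diameter $\le d$ and area $\le A$ has $\delta\le d$. So by Theorem \ref{thm} the left-hand side of \eqref{log} is an upper bound for $\exc(D)$.
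\end{proof}

\begin{proof}[Proof of Main Theorem B]
Given $p\in M$, choose a metric disc $D_0$ of small radius $\epsilon$ with $p\in\partial D_0$, and let $D$ be the closure of $M\setminus D_0$. Then $\Area(D)\le A$. Also $\delta(D)\le d$, because a shortest path in $M$ from a point of $D$ to $p$ stays in $D$ until it first meets $\partial D$.

Deform the constant loop $p$ to $\partial D_0$ inside $D_0$, through loops based at $p$ of length $O(\epsilon)$. Then contract $\partial D_0=\partial D$ inside $D$ by Theorem \ref{thm}. The resulting family has degree $\pm1$. Letting $\epsilon\to0$, we obtain
\[
\Bdias_p(M)\le(4n+2)d+60\sqrt{(3/4)^nA}\qquad\text{for every }n\ge0 .
\]
The first inequality of the theorem is the case $n=0$, and the second follows from \eqref{log}.
\end{proof}

\end{document}
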